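\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Ob}{{\operatorname{Ob}}}
\newcommand{\id}{{\operatorname{id}}}

\title{Obstructed equisingular families of hypersurfaces\\ and the Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of A.~Gourevitch and D.~Gourevitch on
minimally obstructed equianalytic families of projective hypersurfaces with a
singularity of type $x_1^{\alpha_1}+\dots+x_n^{\alpha_n}$. Such a family is the
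zero scheme of one function on a manifold. The chain rule gives the Hessian of
this function, and the kernel of the Hessian is tangent to an explicit family of
critical points. Hence the function is a sum of squares of coordinates.

The same Hessian formula also yields their theorem on the stabilization of
singularities.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A singular point of prescribed analytic type is expected to impose $\tau$
independent conditions on a hypersurface of degree $d$ in $\PP^n$, where $\tau$
is its Tjurina number. The resulting equianalytic family is called
\emph{T-smooth} at a hypersurface $H$ if it is smooth there of the expected
dimension, and \emph{obstructed} otherwise. The number
$h^1=h^1(\kj_{Z^{ea}(H)/\PP^n}(d))$ vanishes exactly in the T-smooth case
\cite{GrK}, so the first case to understand is $h^1=1$.

Obstructed families of plane curves go back to Segre, whose examples are smooth
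but have too large a dimension. Luengo found families that have the expected
dimension but are singular. We refer to \cite{GLS2} for a survey. Starting from
an example of du Plessis and Wall, A.~Gourevitch described a whole series of
families with $h^1=1$.

\begin{example}[\cite{Gou}]\label{Curves}
Let $k,l\ge5$ and $d=k+l-5$. The germ of the equianalytic family of curves of
degree $d$ at $x^k+y^l=0$ is a double smooth germ for $d=6$ and has two smooth
components for $d=7$. For $d\ge8$ it is reduced and irreducible, with an $A_1$
singularity transversal to a smooth singular locus.
\end{example}

A.~Gourevitch and D.~Gourevitch \cite{GG} extended this to all dimensions. Their
proof, the only one we know, derives equations for the family from the theorems
of Mather--Yau, Saito and Varchenko. It then follows the coefficients of a
general polynomial through a normal form algorithm. When
$\max\alpha_i\ge2\min\alpha_i$, the coefficients must also be followed through a
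sequence of coordinate changes.

\subsection{Main results and methods}

We reprove the main theorem of \cite{GG} (Theorem \ref{QHom} below) without those
three theorems, the algorithm or the division into two cases. From singularity
theory we use only the splitting lemma and the basic properties of the
semiuniversal deformation, which are needed to define the family. The family is
a hyperplane section of a smooth one, and we compute its equation only to second
order. The higher terms need no analysis, because there are enough deformations
that leave the Tjurina ideal unchanged. The second order formula also gives the
stabilization theorem of \cite{GG} (Theorem \ref{Squares} below).

Both theorems are due to the authors of \cite{GG}. The quadratic form that pairs
complementary monomials and the shape of the singular locus also appear there,
as the outcome of the computation. The ideal $I$ of Section \ref{PfQHom} is the
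primitive ideal of the Tjurina ideal in the sense of Pellikaan \cite{Pel}, and we
treat it by the usual path method, as in \cite{MaY}. Our Hessian formula is the
standard computation of the second fundamental form of an orbit. In Section
\ref{PfSquares} the idea of arguing with the quadratic parts of the equations
comes from \cite{GG}, and the proofs of (c), (d) and (e) are streamlined versions
of the arguments given there.

\subsection*{The structure of the paper}

Section \ref{Prelim} defines the \textbf{equianalytic family} and computes the
\textbf{Hessian} of its equations. The two theorems are stated in Section
\ref{Main} and proved in Sections \ref{PfQHom} and \ref{PfSquares}, which are
independent of each other.

\section{Preliminaries and notations}\label{Prelim}

\subsection{The equianalytic family}

Put $x_i=t_i/t_0$ and $\partial_i=\partial/\partial x_i$. Let
$\ko=\C\{x_1,\dots,x_n\}$, with maximal ideal $\mm$. Let $P_k$ be the space of
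polynomials of degree at most $k$, and let $P=P_d$. The \emph{Tjurina ideal} of
$F\in\ko$ is $J(F)=\langle F,\partial_1F,\dots,\partial_nF\rangle\subset\ko$.

Let $H\subset\PP^n$ be a hypersurface of degree $d$ with an isolated singular
point $z=(1:0:\dots:0)$, and let $f\in P$ be its affine equation. Put $J=J(f)$
and $\tau=\dim\ko/J$. The ideal $J$ defines the zero-dimensional scheme
$Z^{ea}(H)$ supported at $z$. Since $H^1(\ko_{\PP^n}(k))=0$ for $k\ge0$, we have
\[
 h^1(k):=h^1(\kj_{Z^{ea}(H)/\PP^n}(k))=\dim\ko/(P_k+J).
\]
We write $h^1=h^1(d)$. The following description of unobstructed families is
classical.

\begin{theorem}\label{Versal}
Let $L\ni f$ be a finite-dimensional vector space of polynomials with $L+J=\ko$.
Let $M(L)$ be the germ at $f$ of the set of $F\in L$ such that $\{F=0\}$ has, near
the origin, a singular point of the analytic type of $(H,z)$. Then $M(L)$ is a
submanifold of $L$ with tangent space $L\cap J$ at $f$. Moreover, for $F\in M(L)$,
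\begin{equation}\label{Triv}
 F=u_F\cdot(f\circ\psi_F),\qquad u_f=1,\quad\psi_f=\id,
\end{equation}
where $u_F(x)\in\C$ and $\psi_F(x)\in\C^n$ are holomorphic in $(x,F)$ near $(0,f)$.
\end{theorem}

\begin{proof}
Let $B$ be a complement to $J$ in $\ko$. Then $f+B$ is a semiuniversal deformation
(\cite[\S8]{AGV}, \cite[Corollary II.1.17]{GLS}). So for $F\in L$ near $f$ we can
write $F=u_F\cdot(f+\Phi(F))\circ\psi_F$, with $u,\psi$ normalized as above and
$\Phi:(L,f)\to(B,0)$ holomorphic. Differentiation gives $d\Phi_f(g)\equiv g$ modulo
$J$, so $\Phi$ is a submersion. Finally $M(L)=\Phi^{-1}(0)$, because the
singularity of the special fibre of a semiuniversal deformation occurs in no other
nearby fibre (Teissier's economy theorem \cite{Tei}; see also \cite{HM}).
\end{proof}

For $L\supset P$ let $V=M(L)\cap P$, the intersection being scheme-theoretic. This
is the zero scheme of $\Phi|_P$. It does not depend on $L$, since one map $\Phi$
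serves for all subspaces of a large $P_N$. Taking $L=P_N$, we see that $V$ is
preserved by scalar multiplications and by affine substitutions $F\mapsto F\circ A$
close to the identity. The projectivization of $V$ is the germ $V_{d,H}$ of the
\emph{equianalytic family}, with its usual scheme structure (\cite{GrK},
\cite[\S2.4]{GG}). Thus $V\cong V_{d,H}\times(\C,0)$. The \emph{expected
codimension} of both germs is $\tau$.

\subsection{The equations to second order}

Let $\pi:\ko\to\Ob:=\ko/(P+J)$ be the projection. Choose $L\supset P$ so that $\pi$
maps $L/P$ isomorphically onto $\Ob$, and put
\[
 M=M(L),\qquad \varphi=\pi|_M:M\to\Ob .
\]
Since $P=\ker\pi|_L$, the germ $V$ is the zero scheme of $\varphi$, and
\begin{equation}\label{Tangent}
 T_fM=L\cap J=P\cap J,\qquad d\varphi_f=0,\qquad \dim M=\dim P-\tau+h^1 .
\end{equation}
In particular $T_fV=T_fM$, so the family is not T-smooth if $h^1>0$. The Hessian
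of $\varphi$ at $f$ is a quadratic map $Q:P\cap J\to\Ob$.

\begin{lemma}\label{Hess}
(a) If $g=a_0f+\sum_{i=1}^n a_i\partial_if\in P\cap J$, where $a_i\in\ko$, then
\[
 Q(g)=\pi\Bigl(\sum_{i,j=1}^n a_ia_j\,\partial_i\partial_jf\Bigr).
\]
(b) If $F\in V$ and $J(F)=J$, then $d\varphi$ vanishes at $F\circ A$ for every
affine transformation $A$ close to the identity.
\end{lemma}

\begin{proof}
(a) Take a curve $F_t=u_t\cdot(f\circ\psi_t)$ in $M$ with $F_0=f$ and $\dot F_0=g$,
and put $\dot\psi_0=(c_1,\dots,c_n)$. By the chain rule,
\[
 g=\dot u_0f+\sum c_i\partial_if,\qquad
 \ddot F_0\equiv\sum c_ic_j\,\partial_i\partial_jf\pmod J .
\]
As $\pi$ is linear, $Q(g)=\pi(\ddot F_0)$. For each $i$, both
$\sum_jc_j\partial_i\partial_jf$ and $\sum_ja_j\partial_i\partial_jf$ are congruent
to $\partial_ig$ modulo $J$. So we may replace $c_j$ by $a_j$ in the double sum,
and then, by symmetry, $c_i$ by $a_i$.

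(b) Differentiating \eqref{Triv} along curves through $F$ shows that $T_FM$ lies in
the ideal generated by $f\circ\psi_F$ and the $(\partial_if)\circ\psi_F$. By the
chain rule this ideal is $J(F)=J$, on which $\pi$ vanishes. So $d\varphi_F=0$. At a
point of $V$, the vanishing of $d\varphi$ means that the Zariski tangent space of
$V$ has dimension $\dim M$. Affine substitutions preserve $V$, hence also this
property.
\end{proof}

\subsection{The Morse lemma with parameters}

\begin{lemma}\label{Morse}
Let $\varphi$ be a holomorphic function on a smooth germ $(M,f)$ with
$\varphi(f)=0$ and $d\varphi_f=0$, whose Hessian has rank $r$ and kernel $K$.
Suppose that $\sigma:(\C^k,0)\to(M,f)$ is holomorphic, takes values in the critical
set of $\varphi$, and satisfies $K\subset\operatorname{Im}d\sigma_0$. Then
$\varphi=w_1^2+\dots+w_r^2$ in suitable coordinates $w$.
\end{lemma}

\begin{proof}
By the splitting lemma \cite[\S11]{AGV} there are coordinates $(w_1,\dots,w_r,w')$
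in which $\varphi=w_1^2+\dots+w_r^2+\rho(w')$, with $\rho$ of order at least $3$.
Then $K$ is the tangent space of the $w'$-subspace, so $w'\circ\sigma$ is a
submersion. Its image is a neighbourhood of $0$ consisting of critical points of
$\rho$. Hence $\rho=0$.
\end{proof}

\section{Main results}\label{Main}

The first statement is \cite[Theorem 3.1]{GG}, with the normal form made explicit.

\begin{theorem}\label{QHom}
Let $n\ge3$ and $d=\sum_{i=1}^n\alpha_i-(2n+1)$, where $2\le\alpha_i\le d$ for all
$i$. Let $H\subset\PP^n$ have the equation
\[
 \sum_{i=1}^n t_i^{\alpha_i}t_0^{d-\alpha_i}+\sum_{i=1}^n\lambda_it_i^d=0,
\]
with $\lambda_i\in\C$ such that $z=(1:0:\dots:0)$ is its only singular point. Then
$h^1=1$, and $V_{d,H}$ is not T-smooth. Moreover:

(i) If $n=4$ and $d=3$, that is $\alpha=(3,3,3,3)$, then $V_{d,H}$ is smooth and
its codimension is one less than expected.

(ii) In all other cases $V_{d,H}$ is reduced, irreducible, singular and of the
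expected codimension. Its singular locus is smooth, and its sectional singularity
type is $A_1$.

More precisely, let $\omega_i=\prod_{j\ne i}x_j^{\alpha_j-2}$, and let $r$ be the
number of triples $(i,\mu,\nu)$ in which $\mu,\nu$ are monomials of degree at
least $2$ with $\mu\nu=\omega_i$. Then
\begin{equation}\label{Normal}
 V_{d,H}\cong\{w_1^2+\dots+w_r^2=0\}\subset(\C^{e+1},0),
\end{equation}
where $e=\binom{n+d}{n}-1-\tau$ is the expected dimension. One has $r=0$ in case
(i) and $r\ge3$ in case (ii).
\end{theorem}

The second statement is \cite[Theorem 3.3]{GG}. The hypersurfaces $W^m$ in it may
be singular at infinity. As in \cite[\S5]{GG}, the scheme $Z^{ea}(W^m)$ and the
germ $V_{d,W^m}$ refer only to the singular point at the origin of the affine
chart. A \emph{reduced component} is an irreducible component of multiplicity one.

\begin{theorem}\label{Squares}
Let $H=\{F_0=0\}\subset\PP^n$ have degree $d\ge3$ and the single singular point
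$z=(1:0:\dots:0)$, and suppose that $h^1>0$. For $m\ge1$ let $W^m\subset\PP^{n+m}$
be given by $F_0+t_0^{d-2}\sum_{j=1}^mt_{n+j}^2=0$.

(a) The numbers $\tau$ and $h^1$ are the same for $W^m$ and for $H$.

(b) If $h^1(2d-2)=0$ and $m\ge h^1+1$, then $V_{d,W^m}$ has a reduced component of
the expected dimension.

(c) If $n=2$, then $h^1(2d-4)=0$, so that (b) applies.

(d) If $h^1<d-1$, then $h^1(2d-2)=0$, so that (b) applies.

(e) If $h^1=1$, then $V_{d,W^m}$ is singular and of the expected dimension. It is
reduced if $m\ge\max\{1,5-d\}$, and irreducible if $m\ge\max\{1,6-d\}$.
\end{theorem}

\begin{remark}
We do not treat the application to $1$-completeness in \cite[Theorem 3.5]{GG},
on which neither theorem depends. With the definition given there, its conclusion
cannot hold when $h^1>0$. Indeed, if $f+tg$ is isomorphic to a deformation induced
from $|H|$ by a holomorphic map of $(\C,0)$, then differentiation at $t=0$ gives
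$g\in P+J$. So $1$-completeness forces $P+J=\ko$.
\end{remark}

\section{Proof of the theorem on quasihomogeneous singularities}\label{PfQHom}

\subsection{The structure of the proof}

We first check that $h^1=1$, so that $\varphi$ is a single function. We then read
off the rank and the kernel of its Hessian from Lemma \ref{Hess}(a), and produce
critical points in all directions of the kernel from Lemma \ref{Hess}(b). Lemma
\ref{Morse} gives \eqref{Normal}, and it remains to estimate $r$.

\subsection{Proof that $h^1=1$}

Here $f=\sum(x_i^{\alpha_i}+\lambda_ix_i^d)$, so
\[
 \partial_if=\varepsilon_ix_i^{\alpha_i-1},\qquad
 \varepsilon_i=\alpha_i+d\lambda_ix_i^{d-\alpha_i}.
\]
The number $\gamma_i=\varepsilon_i(0)$ is not zero. Otherwise $d=\alpha_i$ and
$\lambda_i=-1$, so $f$ would not depend on $x_i$ and $z$ would not be an isolated
singular point. Therefore
$J=\langle x_1^{\alpha_1-1},\dots,x_n^{\alpha_n-1}\rangle$. The monomials outside
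$J$ are the divisors of
\[
 \omega=\prod_{i=1}^nx_i^{\alpha_i-2},\qquad\deg\omega=d+1 .
\]
All of them except $\omega$ lie in $P$. Hence $h^1=1$, the family is not T-smooth,
and we may identify $\pi(F)$ with the coefficient of $\omega$ in $F$.

\subsection{The Hessian}

Consider the monomial ideals
\[
 J_i=\langle x_i\rangle+J,\qquad
 I=\sum_{i=1}^n x_i^{\alpha_i-1}J_i
  =\langle x_1^{\alpha_1},\dots,x_n^{\alpha_n}\rangle+J^2 .
\]
The monomials of $J$ that are not in $I$ are the $x_i^{\alpha_i-1}\mu$ with $\mu$
dividing $\omega_i$. Write $\omega_i=\mu\nu$. Since
$x_i^{\alpha_i-1}\omega_i=x_i\omega$ has degree $d+2$, the monomial
$x_i^{\alpha_i-1}\mu$ lies in $P$ exactly when $\deg\nu\ge2$. So every
$g\in P\cap J$ is uniquely of the form
\[
 g=g'+\sum_{i=1}^n x_i^{\alpha_i-1}b_i,\qquad g'\in P\cap I,\qquad
 b_i=\sum_{\substack{\mu\nu=\omega_i\\ \deg\nu\ge2}}b_{i,\mu}\,\mu ,
\]
where the $b_{i,\mu}$ are arbitrary complex numbers. By the definition of $I$, we
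have $g=\sum a_i\partial_if$ with $a_i\equiv b_i/\gamma_i$ modulo $J_i$. The mixed
derivatives of $f$ vanish, and
\[
 \partial_i^2f\equiv(\alpha_i-1)\gamma_ix_i^{\alpha_i-2}\pmod J,\qquad
 x_i^{\alpha_i-2}J_i\subset J .
\]
Lemma \ref{Hess}(a) therefore gives
\[
 Q(g)=\sum_{i=1}^n\frac{\alpha_i-1}{\gamma_i}\,\pi\bigl(x_i^{\alpha_i-2}b_i^2\bigr)
     =\sum_{i=1}^n\frac{\alpha_i-1}{\gamma_i}
       \sum_{\substack{\mu\nu=\omega_i\\ \deg\mu,\,\deg\nu\ge2}}b_{i,\mu}b_{i,\nu}.
\]
Each of the $r$ variables $b_{i,\mu}$ with $\deg\mu\ge2$ is paired here with
exactly one of these variables, possibly itself. Hence $Q$ has rank $r$, and its
kernel is
\[
 K=\{g\in P\cap J:\ b_1,\dots,b_n\in P_1\}.
\]

\subsection{The critical points and the normal form}

Let $g\in P\cap I$ be small. We claim that $f+g\in V$ and $J(f+g)=J$. By the
Leibniz rule, the partial derivatives of elements of $I$ lie in $J$. So
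\[
 \partial_i(f+tg)=\sum_{j=1}^n(\varepsilon_i\delta_{ij}+tc_{ij})\,x_j^{\alpha_j-1},
\]
with polynomials $c_{ij}$ that can be chosen to depend linearly on $g$. For small
$g$ and $0\le t\le1$ the matrix in this formula is invertible at $x=0$. Thus the
partial derivatives of $f+tg$ generate $J$, and $J(f+g)=J$. Since
$g\in I\subset\mm J$, inverting the matrix gives a vector field $\xi_t$,
holomorphic in $(x,t)$ and vanishing at $x=0$, such that $g+\xi_t(f+tg)=0$. Its
flow $\theta_t$ fixes the origin and satisfies $(f+tg)\circ\theta_t=f$. This proves
the claim.

By Lemma \ref{Hess}(b), the map
\[
 \sigma(A,g)=(f+g)\circ A,\qquad A\in\operatorname{Aff}(\C^n),\quad g\in P\cap I,
\]
sends a neighbourhood of $(\id,0)$ into the critical set of $\varphi$. The image of
its differential at $(\id,0)$ contains $P\cap I$ and all $b\,\partial_if$ with
$b\in P_1$. Since $b\,\partial_if-\gamma_ix_i^{\alpha_i-1}b\in P\cap I$, this image
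contains $K$. By Lemma \ref{Morse},
\[
 \varphi=w_1^2+\dots+w_r^2
\]
in suitable coordinates on $M$, and $\dim M=e+2$ by \eqref{Tangent}.

The germ $V_{d,H}$ is the section of $V$ by an affine hyperplane of $L$ that passes
through $f$ and is transversal to the line $\C f$. This line lies in
$P\cap I\subset K$, so $w_1,\dots,w_r$ remain part of a coordinate system on the
corresponding section of $M$. This proves \eqref{Normal}.

\subsection{Proof of statements (i) and (ii)}

Assume that $\alpha_1\ge\dots\ge\alpha_n$. If $\deg\omega_n\ge4$, then every
quadratic divisor of $\omega_n$ contributes to $r$.

If $\alpha_2\ge4$, then $x_1^2x_2^2$ divides $\omega_n$, because $n\ge3$. The
divisors $x_1^2$, $x_1x_2$, $x_2^2$ give $r\ge3$.

If $\alpha_2\le3$, then $\omega_1$ is squarefree of degree $d+3-\alpha_1\ge3$. So
$n\ge4$ and $\alpha_2=\alpha_3=\alpha_4=3$, and $x_1x_2x_3$ divides $\omega_n$. The
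divisors $x_1x_2$, $x_1x_3$, $x_2x_3$ give $r\ge3$ unless $\omega_n=x_1x_2x_3$,
that is, unless $\alpha=(3,3,3,3)$. In that case all the $\omega_i$ are cubic and
$r=0$.

For $r=0$, formula \eqref{Normal} says that $V_{d,H}$ is smooth of dimension $e+1$.
For $r\ge3$ it describes a reduced irreducible germ of dimension $e$, whose
singular locus is the linear space $w_1=\dots=w_r=0$ and whose transversal section
is an $A_1$ singularity. Theorem \ref{QHom} is proved. \qed

\begin{remark}
The proof of \eqref{Normal} uses neither the assumption $n\ge3$ nor the absence of
singular points away from $z$. For $n=2$ and $\alpha=(k,l)$ it gives
$r=(k-5)+(l-5)=d-5$. The three cases of Example \ref{Curves} are $r=1$, $r=2$ and
$r\ge3$.
\end{remark}

\section{Proof of the theorem on stabilization}\label{PfSquares}

The symbols $\ko,P_k,J,\Ob,\pi$ will refer to $H$, while $M,V,\varphi,Q$ will refer
to $W^m$. The affine equation of $W^m$ is $f_m=f(x)+y_1^2+\dots+y_m^2$.

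\subsection{Proof of statement (a) and the Hessian}

The Tjurina ideal of $f_m$ is generated by $J$ and the $y_j$. So setting $y=0$
identifies the two Tjurina algebras, together with the images in them of the
polynomials of degree at most $d$. This proves (a), and shows that $\varphi$ takes
values in $\Ob$. By Lemma \ref{Hess}(a),
\begin{equation}\label{SumSq}
 Q\Bigl(2\sum_{j=1}^my_ja_j(x)\Bigr)=2\sum_{j=1}^m\pi(a_j^2),
 \qquad a_1,\dots,a_m\in P_{d-1}.
\end{equation}

\subsection{Proof of statement (b)}

Write $h=h^1$. The squares of elements of $P_{d-1}$ span $P_{2d-2}$, and by
assumption $\pi(P_{2d-2})=\Ob$. So there are $a_1,\dots,a_h\in P_{d-1}$ such that
the $\pi(a_j^2)$ form a basis of $\Ob$. For $a\in P_{d-1}$ write
$\pi(a^2)=\sum_{j=1}^hc_j(a)\pi(a_j^2)$. Each $c_j$ is a non-zero polynomial
function, since $c_j(a_j)=1$. Choose $a_{h+1}$ at which none of them vanishes.
Multiply $a_j$ by $\sqrt{-c_j(a_{h+1})}$ for $j\le h$, put $a_j=0$ for $j>h+1$, and
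let $v=2\sum y_ja_j$. By \eqref{SumSq},
\[
 Q(v)=0,\qquad dQ_v(2y_ja_j)=4\pi(a_j^2),
\]
so $dQ_v$ is surjective.

Identify $(M,f_m)$ with $(T_{f_m}M,0)$ by a chart whose differential is the
identity. The map $G(t,w)=2t^{-2}\varphi(tw)$ is holomorphic near $(0,v)$, and
$G(0,w)=Q(w)$. By the implicit function theorem there is a curve $w(t)$ with
$w(0)=v$ along which $G$ vanishes and $\partial G/\partial w$ is surjective. For
small $t\ne0$, the map $\varphi$ therefore vanishes at $t\,w(t)$ and is a
submersion there. At these points $V$ is smooth of the expected dimension
$\dim M-h$. They tend to $f_m$, so some component of the germ $V$ has multiplicity
one and the expected dimension.

\subsection{Proof of statement (c)}

Divide $\partial_1f$ and $\partial_2f$ by their greatest common divisor, which is a
unit in $\ko$ because the singularity is isolated. We get coprime polynomials
$p,q\in J$ of degrees $k,l\le d-1$. They define a zero-dimensional complete
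intersection $Y\subset\PP^2$. By the Koszul sequence, $H^1(\kj_Y(2d-4))$ embeds in
$H^2(\ko_{\PP^2}(2d-4-k-l))$, which vanishes since $2d-4-k-l\ge-2$. Hence
$P_{2d-4}$ maps onto $H^0(\ko_Y(2d-4))$, therefore onto its summand
$\ko/\langle p,q\rangle$, and therefore onto $\ko/J$.

\subsection{Proof of statement (d)}

If $P_k+J=P_{k+1}+J$, then this space is stable under multiplication by every
$x_i$. It then contains all polynomials and equals $\ko$. So $h^1(k)$ decreases
strictly until it reaches zero, and $h^1(k)=0$ for $k\ge d+h^1$. If $h^1\le d-2$,
this includes $k=2d-2$.

\subsection{Proof of statement (e)}

Now $\Ob=\C$. The functional $\pi$ vanishes on $P_d$ but, by the previous
subsection, not on $P_{d+1}$. Powers of linear forms span the forms of degree
$d+1$, so $\pi(\ell^{d+1})\ne0$ for some linear form $\ell$. The matrix
$\bigl(\pi(\ell^{i+j})\bigr)_{2\le i,j\le d-1}$ has zeros above its antidiagonal and
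non-zero entries on it. Hence the form $a\mapsto\pi(a^2)$ on $P_{d-1}$ has rank at
least $d-2$, and \eqref{SumSq} gives
\[
 \operatorname{rank}Q\ge m(d-2)\ge1 .
\]
Thus $\varphi$ has order exactly $2$, and $V$ is a singular hypersurface in $M$, of
the expected dimension. A factorization of $\varphi$ into two non-units writes $Q$
as a product of two linear forms, and these are proportional if $\varphi$ has a
repeated factor. So $V$ is reduced if $m(d-2)\ge2$ and irreducible if $m(d-2)\ge3$.
For $d\ge3$ these conditions are equivalent to $m\ge\max\{1,5-d\}$ and
$m\ge\max\{1,6-d\}$ respectively. Theorem \ref{Squares} is proved. \qed

\end{document}
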